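\documentclass{article}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\mat{M}
\DeclareMathOperator\glin{GL}
\DeclareMathOperator\slin{SL}
\DeclareMathOperator\stlin{St}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Lk{Lk}

\newcommand{\up}[2]{{^{#1}\!{#2}}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\bigr)}

\title{Groups with perfect \(\mathsf A_\ell\)-commutator relations \\ and the case of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group with idempotent commutator relations of type \(\mathsf A_{\ell - 1}\) is coordinatized by an associative ring if \(\ell \geq 4\). We replace idempotence by perfectness and give a necessary and sufficient condition for a coordinatization for all \(\ell \geq 3\). For \(\ell = 3\) we show that the analogous statement with alternative rings is false even in the presence of Weyl elements: free non-associative rings coordinatize \(\mathsf A_2\)-graded groups, and the class of all coordinate rings has no finite axiomatization. On the other hand, finite and finite-dimensional coordinate rings are alternative.
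\end{abstract}

\section{Introduction}

Let \(R = \bigoplus_{1 \leq i, j \leq \ell} R_{ij}\) be an associative ring with a Peirce decomposition. Its Steinberg group \(\stlin(R)\) has root subgroups \(U_{ij} \cong R_{ij}\) for \(i \neq j\), and the commutator maps \(U_{ij} \times U_{jk} \to U_{ik}\) are given by the multiplication. The coordinatization problem asks when subgroups \(U_{ij}\) of an abstract group with commutator relations of this shape come from a ring.

If the group has Weyl elements and \(\ell \geq 4\), then they do, and \(R\) is a matrix ring. This is due to Shi \cite{shi}, see also \cite{wiedemann} and \cite{revisited}. Voronetsky \cite{a-comm} removed the Weyl elements. His theorem requires that \(\ell \geq 4\), that the relations are idempotent, i.e. \([U_{ik}, U_{kj}] = U_{ij}\) for all distinct \(i\), \(j\), \(k\), and that they are firm or reduced. He later proved a version for the root systems \(\mathsf{BC}_\ell\) \cite{bc-comm}. In type \(\mathsf A\) it still requires idempotence, and for \(\ell = 3\) it also imposes associativity conditions.

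The case \(\ell = 3\) without such conditions has remained open even for groups with Weyl elements, the \(\mathsf A_2\)-graded groups. Faulkner showed that each of them is coordinatized by a unital non-associative ring \cite[\S 13.3]{faulkner-book} and that every alternative ring occurs \cite{faulkner-stable, faulkner-barb}. Alternativity is known under hypotheses providing many Weyl elements, as for Moufang planes, see \cite{faulkner-book} and \cite{tits-triangles}. It always holds for \(\mathsf A_2\)-graded Lie algebras in characteristic zero \cite{berman-moody}. Whether non-alternative rings occur for groups is recorded as unknown in the preface of \cite{wiedemann}.

In this paper we consider the whole range \(\ell \geq 3\). First we weaken idempotence to perfectness: \(U_{ij}\) is generated by the groups \([U_{ik}, U_{kj}]\) for all \(k\) together. By theorem \ref{coord}, perfect relations come from an associative ring if and only if two identities of degree \(5\) hold. These identities are automatic if any one value of \(k\) may be left out. This contains the existence theorems of \cite{a-comm}, and perfectness cannot be dropped. In view of \cite{bc-comm}, the new part is the non-idempotent case. Theorem \ref{lie} needs no identities at all: over an infinite field of characteristic not \(2\), finite-dimensional perfect relations occur in a group if and only if they occur in a Lie algebra.

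Our main results concern \(\ell = 3\) and answer the question above.
\begin{itemize}
\item Every free non-associative ring coordinatizes an \(\mathsf A_2\)-graded group (theorem \ref{free}). So the bound \(\ell \geq 4\) cannot be lowered by replacing associativity with alternativity or with any other non-trivial identity.
\item A finite ring, or a finite-dimensional algebra over any field, coordinatizes an \(\mathsf A_2\)-graded group if and only if it is alternative (theorem \ref{finite}).
\item No finite set of first-order axioms defines the class of all such coordinate rings (theorem \ref{axioms}).
\end{itemize}
The groups in theorem \ref{free} are modelled on Soul\'e's description of \(\slin(3, K[T])\) as an amalgam over a sector \cite{soule}. The point is that the local groups of this amalgam make sense without associativity, and the amalgam stays non-positively curved. We do not give an explicit infinite list of axioms for coordinate rings, and we do not extend theorem \ref{lie} to finite fields or to characteristic \(2\).

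\section{Groups with commutator relations}

Throughout, \(K\) is a unital commutative associative ring, \(\ell \geq 3\), and \(\Phi = \{\mathrm e_i - \mathrm e_j \mid i \neq j\} \subseteq \mathbb R^\ell\). We write \(\up gh = ghg^{-1}\) and \([g, h] = ghg^{-1}h^{-1}\). The elementary \(2 \times 2\) matrices are denoted by \(t_{12}(s)\) and \(t_{21}(s)\).

As in \cite{a-comm}, a group \(G\) has \textit{\(K\)-linear \(\Phi\)-commutator relations} if we are given \(K\)-modules \(R_{ij}\) for \(i \neq j\), bilinear maps \(R_{ij} \times R_{jk} \to R_{ik}\) for distinct \(i\), \(j\), \(k\), and injective homomorphisms \(x_{ij} \colon R_{ij} \to G\) with images \(U_{ij}\) satisfying the \textit{Steinberg relations}
\begin{align*}
[x_{ij}(a), x_{kl}(b)] &= 1 \text{ for } j \neq k,\ i \neq l; \\
[x_{ij}(a), x_{jk}(b)] &= x_{ik}(ab) \text{ for } i \neq k.
\end{align*}
The Hall--Witt identity then gives \cite[\S 3]{a-comm}
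\[(ab)c = a(bc) \text{ for } a \in R_{ij},\ b \in R_{jk},\ c \in R_{kl}, \text{ and distinct } i, j, k, l. \label{a0} \tag{A0}\]
Any family of modules with bilinear maps satisfying (\ref{a0}) is called a \textit{partial algebra}. We call it, as well as the commutator relations,
\begin{itemize}
\item \textit{perfect}, if \(R_{ij} = \sum_{k \notin \{i, j\}} R_{ik} R_{kj}\) for all \(i \neq j\);
\item \textit{strongly perfect}, if \(R_{ij} = \sum_{k \notin \{i, j, m\}} R_{ik} R_{kj}\) for all distinct \(i\), \(j\), \(m\);
\item \textit{idempotent}, if \(R_{ij} = R_{ik} R_{kj}\) for all distinct \(i\), \(j\), \(k\).
\end{itemize}
For \(\ell \geq 4\) idempotent partial algebras are strongly perfect. The converse fails for \(\ell \geq 5\), since every finite product of matrix algebras, each supported on its own set of at least four indices, is strongly perfect.

For \(k \geq 3\) we write \(x_{1k}(b)\, x_{2k}(c)\) as a \textit{column} \((b, c)\) and \(x_{k1}(b)\, x_{k2}(c)\) as a \textit{row} \((b, c)\). By the Steinberg relations, conjugation acts on them as follows:
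\begin{equation} \label{action}
\begin{array}{c|cc}
& \text{columns} & \text{rows} \\ \hline
x_{12}(a) & (b + ac,\, c) & (b,\, c - ba) \\
x_{21}(a) & (b,\, c + ab) & (b - ca,\, c)
\end{array}
\end{equation}

Consider the identities
\begin{align*}
((pq)(yu))v &= p((qy)(uv)), \label{a1} \tag{A1} \\
((x(yu))v)w &= x(y((uv)w)), \label{a2} \tag{A2}
\end{align*}
where \(x \in R_{ij}\), \(y \in R_{ji}\), \(p, u \in R_{ik}\), \(q, v \in R_{kj}\), \(w \in R_{jk}\), and \(i\), \(j\), \(k\) are distinct.

\begin{lemma} \label{auto}
Strongly perfect partial algebras satisfy (\ref{a1}) and (\ref{a2}).
\end{lemma}
\begin{proof}
In (\ref{a1}) we may assume that \(y = y'y''\), where \(y' \in R_{jm}\), \(y'' \in R_{mi}\), and \(m \notin \{i, j, k\}\). Using only (\ref{a0}), we get
\[((pq)(yu))v = ((pq)y')((y''u)v) = (p(qy'))(y''(uv)) = p((qy)(uv)).\]
In (\ref{a2}) we may assume that \(u = u'u''\), where \(u' \in R_{im}\), \(u'' \in R_{mk}\), and \(m \notin \{i, j, k\}\). Then \(x(yu) = (x(yu'))u''\) and \((uv)w = u'((u''v)w)\), so both sides equal \((x(yu'))((u''v)w)\).
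\end{proof}

\begin{lemma} \label{triple}
A perfect partial algebra satisfying (\ref{a1}) and (\ref{a2}) has unique trilinear maps \(R_{ij} \times R_{ji} \times R_{ij} \to R_{ij}\) such that
\[\langle x, y, uv \rangle = (x(yu))v, \qquad \langle pq, y, z \rangle = p((qy)z)\]
for \(p, u \in R_{ik}\), \(q, v \in R_{kj}\), and \(k \notin \{i, j\}\). Moreover,
\[\langle x, y, z \rangle w = x(y(zw)), \qquad w' \langle x, y, z \rangle = ((w'x)y)z\]
for \(w \in R_{jm}\), \(w' \in R_{mi}\), and \(m \notin \{i, j\}\).
\end{lemma}
\begin{proof}
The equality (\ref{a1}) also holds for \(p \in R_{im}\) and \(q \in R_{mj}\) with \(m \notin \{i, j, k\}\), because by (\ref{a0})
\[((pq)(yu))v = (p((qy)u))v = p(((qy)u)v) = p((qy)(uv)).\]
Hence \(\sum_t (x(yu_t))v_t = \sum_s p_s((q_s y)z)\) for any decompositions \(x = \sum_s p_s q_s\) and \(z = \sum_t u_t v_t\). The common value depends on neither decomposition, and we denote it by \(\langle x, y, z \rangle\).

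To compute \(\langle x, y, z \rangle w\) we may take \(z = uv\) with \(u \in R_{ik}\), \(v \in R_{kj}\). For \(k = m\) the claim is (\ref{a2}). Otherwise (\ref{a0}) gives
\[((x(yu))v)w = x((yu)(vw)) = x(y((uv)w)).\]
The last claim follows by reversing all products, since this turns (\ref{a2}) into itself.
\end{proof}

\section{Coordinatization theorem}

Let \(R = \bigoplus_{1 \leq i, j \leq \ell} R_{ij}\) be an associative \(K\)-algebra with a \textit{Peirce decomposition}, i.e. \(R_{ij} R_{jk} \leq R_{ik}\) and \(R_{ij} R_{kl} = 0\) for \(j \neq k\). The group \(\stlin(R)\) is generated by the groups \(R_{ij}\) for \(i \neq j\) subject to the Steinberg relations. By a \textit{coordinatization} of \(G\) we mean such an algebra with a homomorphism \(\stlin(R) \to G\) that is a \(K\)-linear isomorphism on each root subgroup. Equivalently, the off-diagonal part of \(R\) is identified with the partial algebra of \(G\). A morphism of coordinatizations is an algebra homomorphism preserving the Peirce decompositions and identical off the diagonal.

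\begin{theorem} \label{coord}
Let \(G\) be a group with perfect \(K\)-linear \(\Phi\)-commutator relations, where \(\ell \geq 3\). Then \(G\) has a coordinatization if and only if (\ref{a1}) and (\ref{a2}) hold. In this case it has a terminal coordinatization, and the corresponding algebra is unital. In particular, this applies to all strongly perfect relations.
\end{theorem}
\begin{proof}
The identities hold in any associative algebra, and the last claim follows from lemma \ref{auto}. So assume (\ref{a1}) and (\ref{a2}).

We adapt the usual construction of the multiplier algebra. An element \(\mu \in R_{ii}\) is a family of linear endomorphisms \(z \mapsto \mu z\) of \(R_{ij}\) and \(w \mapsto w \mu\) of \(R_{ji}\) for all \(j \neq i\) such that
\[\mu(zz') = (\mu z)z', \qquad (w'w)\mu = w'(w\mu), \qquad (w\mu)z = w(\mu z) \label{mult} \tag{M}\]
whenever the products \(zz'\), \(w'w\), \(wz\) are defined in the partial algebra. This is a unital associative \(K\)-algebra with \((\mu\nu)z = \mu(\nu z)\) and \(w(\mu\nu) = (w\mu)\nu\). The actions of \(R_{ii}\) and \(R_{jj}\) on \(R_{ij}\) commute by perfectness, since both compositions send \(uv\) to \((\mu u)(v \nu)\).

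For \(x \in R_{ij}\), \(y \in R_{ji}\), \(z \in R_{ik}\), \(w \in R_{ki}\), and \(j, k \neq i\) put
\[(xy)z = \begin{cases} x(yz), & k \neq j, \\ \langle x, y, z \rangle, & k = j, \end{cases}
\qquad
w(xy) = \begin{cases} (wx)y, & k \neq j, \\ \langle w, x, y \rangle, & k = j. \end{cases}\]
This defines an element \(xy \in R_{ii}\). Indeed, each condition in (\ref{mult}) involves two distinct indices other than \(i\). If neither is \(j\), then the condition follows from (\ref{a0}). Otherwise it is one of the four formulas of lemma \ref{triple}. Thus \(R = \bigoplus_{i, j} R_{ij}\) has a bilinear multiplication with a unit.

Let \((a, b, c) = (ab)c - a(bc)\) for \(a \in R_{ij}\), \(b \in R_{jk}\), \(c \in R_{kl}\). Suppose first that \(i \neq l\). If none of the three elements is diagonal, then \((a, b, c) = 0\) by (\ref{a0}) or by the definition of \(xy\). If exactly one is diagonal, we use (\ref{mult}). If two are, we use that \(R_{il}\) is a bimodule.

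Now let \(i = l\). In every ring
\[(a, b, c)d = (ab, c, d) - (a, bc, d) + (a, b, cd) - a(b, c, d).\]
For \(d \in R_{im}\) with \(m \notin \{i, j\}\) the right hand side vanishes by the previous case. If \(j \neq i\), then \((a, b, c)\) also annihilates \(R_{ij} = \sum_{m \notin \{i, j\}} R_{im} R_{mj}\) by (\ref{mult}). Symmetrically, \(R_{mi} (a, b, c) = 0\) for all \(m \neq i\). Hence \((a, b, c) = 0\) in \(R_{ii}\), and \(R\) is associative.

Finally, let \(S\) be another coordinatization. A morphism \(S \to R\) has to send \(s \in S_{ii}\) to the family of multiplications by \(s\). This rule does define a morphism, because \(\langle x, y, z \rangle = xyz\) in \(S\).
\end{proof}

The theorems of \cite{a-comm} are recovered as follows. Suppose that the relations are idempotent and \(\ell \geq 4\), and let \(R' \leq R\) be the subalgebra generated off the diagonal. For distinct \(i\), \(j\), \(k\) we have \(R_{ij} R_{ji} = R_{ik} R_{kj} R_{ji} = R_{ik} R_{ki}\) and \(R_{ik} R_{ki} R_{ij} = R_{ij} = R_{ij} R_{jk} R_{kj}\). Hence \(R'_{ij} R'_{jk} = R'_{ik}\) for all indices. If the relations are reduced, then so is \(R'\), since diagonal elements are determined by their actions. If they are firm, then the firm algebra \(R' \otimes_{R'} R'\) of \cite[lemma 4]{a-comm} has the same off-diagonal part, because the kernel of \(R_{ij} \otimes R_{jk} \to R_{ik}\) vanishes in it.

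Perfectness cannot be omitted for any \(\ell\). Let \(K\) be a field. Inside \(\glin(\ell, K[T])\) take \(R_{12} = R_{21} = KT\), \(R_{13} = R_{23} = K[T]\), and \(R_{ij} = 0\) otherwise. Both identities hold. But in a coordinatization \(R_{12} R_{21} R_{12} \leq R_{12}\) would contain an element multiplying \(1 \in R_{23}\) to \(T^3\), which is impossible.

\section{Finite-dimensional root subgroups}

We say that a partial algebra \textit{comes from a Lie algebra} if there is a Lie \(K\)-algebra \(\mathfrak g = \mathfrak g_0 \oplus \bigoplus_{i \neq j} R_{ij}\) graded by \(\mathbb Z \Phi\), where \(R_{ij}\) has degree \(\mathrm e_i - \mathrm e_j\), such that \([a, b] = ab\) for \(a \in R_{ij}\), \(b \in R_{jk}\), and distinct \(i\), \(j\), \(k\). In this section \(K\) is an infinite field of characteristic not \(2\).

\begin{lemma} \label{diag}
Let \(0 \neq f \in K[T]\) and \(\Lambda = K[T] / (Tf)\). The group \(\Gamma \leq \slin(2, \Lambda)\) generated by \(t_{12}(K)\) and \(t_{21}(KT)\) contains \(\smat u00{u^{-1}}\) for every unit \(u \in \Lambda\) with \(u(0) = 1\).
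\end{lemma}
\begin{proof}
Let \(Z_n\) be the affine space of columns \((p, q)\) of polynomials of degree at most \(n\) with \(p(0) = 1\) and \(q(0) = 0\). Any two non-empty Zariski open subsets of \(Z_n\) meet, since \(K\) is infinite. We claim that the orbit of \((1, 0)\) under \(\langle t_{12}(K), t_{21}(KT) \rangle \leq \slin(2, K[T])\) contains such a subset. This is clear for \(n = 0\). For \(n > 0\), denoting coefficients by subscripts, the formulas
\[p' = p - \frac{p_n}{q_n}\, q, \qquad q' = q - \frac{q_n}{p'_{n - 1}}\, T p'\]
define a rational map from \(Z_n\) to \(Z_{n - 1}\) that moves points within their orbits. Every \((p', q')\) with \(p'_{n - 1} \neq 0\) is the image of \((p', q' + Tp')\), so the claim follows by induction.

Take \(n = \deg f\) and regard \(Z_n\) as a subset of \(\Lambda^2\). Multiplication by \(u\) is an affine automorphism of \(Z_n\) commuting with \(\Gamma\). Hence the \(\Gamma\)-orbits of \((1, 0)\) and \((u, 0)\) both contain non-empty open subsets, so they coincide. Therefore \(\Gamma\) contains a matrix \(\smat u*0{u^{-1}}\), and the subspace \(S = \{s \in \Lambda \mid t_{12}(Ks) \leq \Gamma\}\) contains \(u^2\). For \(b \in T\Lambda\) there is \(\kappa \in K^*\) such that \(1 \pm \kappa b\) are units, whence \(4 \kappa b = (1 + \kappa b)^2 - (1 - \kappa b)^2 \in S\). Since also \(1 \in S\), we get \(S = \Lambda\), and the entry \(*\) may be cleared.
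\end{proof}

\begin{theorem} \label{lie}
Let \(K\) be an infinite field of characteristic not \(2\) and \(\ell \geq 3\). A finite-dimensional perfect partial algebra is the partial algebra of a group with \(K\)-linear \(\Phi\)-commutator relations if and only if it comes from a Lie algebra.
\end{theorem}
\begin{proof}
Suppose that a group \(G\) is given. Let \(\mathfrak g_0\) be the Lie algebra of derivations of the partial algebra, i.e. of families of linear endomorphisms of the spaces \(R_{ij}\) satisfying the Leibniz rule. For elements of non-opposite root spaces put \([a, b] = ab = -[b, a]\) if \(ab\) is defined, and \([a, b] = 0\) if neither \(ab\) nor \(ba\) is.

Fix \(x \in R_{12}\) and \(y \in R_{21}\). For \(k \geq 3\) let \(T\) act on \(R_{1k}\), \(R_{2k}\), \(R_{k1}\), \(R_{k2}\) by sending \(z\) to \(x(yz)\), \(y(xz)\), \((zx)y\), \((zy)x\) respectively. Choose \(0 \neq f \in K[T]\) annihilating all these modules. The matrices \(\smat pq{Tr}s \in \slin(2, K[T])\) act on \(R_{1k} \oplus R_{2k}\) from the left and on \(R_{k1} \oplus R_{k2}\) from the right by
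\[(b, c) \mapsto (pb + q(xc),\, r(yb) + sc), \qquad (b, c) \mapsto (pb + r(cy),\, q(bx) + sc).\]
These actions depend only on the matrix modulo \(Tf\). By (\ref{action}), conjugation by \(x_{12}(\kappa x)\) and \(x_{21}(\kappa y)\) is given by \(t_{12}(\kappa)\) and \(t_{21}(\kappa T)\) on columns, and by their inverses on rows.

For all but finitely many \(\kappa \in K\), including \(0\), lemma \ref{diag} applies to \(u = 1 + \kappa T\). It yields an element of \(\langle U_{12}, U_{21} \rangle\) acting by \(u\) on \(R_{1k}\) and \(R_{k2}\), by \(u^{-1}\) on \(R_{2k}\) and \(R_{k1}\), and trivially on \(R_{km}\) for \(k, m \geq 3\). By perfectness this element normalizes \(U_{12}\) and \(U_{21}\) too, so it induces a linear automorphism \(\phi_\kappa\) of the partial algebra. Choosing bases of \(R_{12}\) and \(R_{21}\) consisting of products, we see that \(\phi_\kappa\) is a rational function of \(\kappa\), regular at \(0\), with \(\phi_0 = 1\). Its derivative at \(0\) is a derivation \(D_{x, y}\) such that
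\begin{equation} \label{inner}
D_{x, y} z = [x, [y, z]] - [y, [x, z]]
\end{equation}
for \(z\) in any root space except those of \(x\) and \(y\).

The same construction applies to every pair of opposite root spaces. By perfectness a derivation is determined by (\ref{inner}). Hence \(D_{x, y} = -D_{y, x}\) is bilinear and \([D, D_{x, y}] = D_{Dx, y} + D_{x, Dy}\) for \(D \in \mathfrak g_0\). With \([x, y] = D_{x, y}\) and \([D, z] = Dz\) the space \(\mathfrak g\) becomes a graded anticommutative algebra, and the Jacobi identity holds if one argument lies in \(\mathfrak g_0\). If the sum of three roots lies in \(\Phi \cup \{0\}\), then they form a path on four distinct indices, or two of them are opposite, or they form a cycle on three indices. By (\ref{a0}) and (\ref{inner}) it remains to check, up to renumbering, that
\[\delta(x, y, x') = D_{x', y} x - D_{x, y} x' \quad \text{and} \quad \Delta = D_{uv, y} + D_{vy, u} + D_{yu, v}\]
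vanish for \(x, x' \in R_{12}\), \(y \in R_{21}\), \(u \in R_{13}\), \(v \in R_{32}\).

For \(c \in R_{2k}\) and \(b \in R_{k1}\) with \(k \geq 3\) the Leibniz rule gives
\begin{equation} \label{sym}
(D_{x, y} x')c = x(y(x'c)) + x'(y(xc)), \quad b(D_{x, y} x') = ((bx')y)x + ((bx)y)x'.
\end{equation}
So all products involving \(\delta(x, y, x')\) are zero. Next,
\[\Delta x = D_{uv, y} x - u((vy)x) - (x(yu))v = \delta(x, y, uv).\]
By cyclic symmetry \(\Delta\) maps \(R_{12}\), \(R_{23}\), \(R_{31}\) to elements with zero products. It vanishes on every root space with an index outside \(\{1, 2, 3\}\) by (\ref{a0}); for example, \(\Delta z = (uv)(yz) - u((vy)z) = 0\) for \(z \in R_{14}\). By the Leibniz rule and perfectness \(\Delta\) vanishes on \(R_{13}\), \(R_{21}\), \(R_{32}\), and then on \(R_{12}\), \(R_{23}\), \(R_{31}\). Thus \(\Delta = 0\) and \(\delta(x, y, uv) = 0\). The index \(3\) may be replaced by any \(k \geq 3\), so \(\delta = 0\).

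Conversely, let \(\mathfrak g\) be given. We may adjoin to \(\mathfrak g_0\) the grading derivations \(\Hom(\mathbb Z \Phi, K)\). Put \(e^X = 1 + X + X^2 / 2\) and \(x_{ij}(a) = e^{\ad a}\). The action on the grading derivations shows that \(x_{ij}\) is injective. Let \(X = \ad a\) and \(Y = \ad b\) have degrees \(\alpha, \beta \in \Phi\). If the angle between \(\alpha\) and \(\beta\) is at most \(\pi / 2\), then \(X\) and \(Y\) commute, and \(X^m Y^n = 0\) for \(m + n \geq 3\) since \(|m\alpha + n\beta| > 2|\alpha|\). Hence \(e^X e^Y = e^{X + Y}\). If \(ab\) is defined and \(Z = \ad(ab)\), then \(e^X Y = (Y + Z) e^X\), so \(e^X e^Y e^{-X} = e^{Y + Z} = e^Z e^Y\). These are the Steinberg relations in \(\glin(\mathfrak g)\).
\end{proof}

\section{Non-alternative coordinate rings}

From now on \(\ell = 3\), and rings are unital but not necessarily associative. A ring \(A\) is a \textit{coordinate ring} if there are a group \(G\) and injective homomorphisms \(x_{ij} \colon A \to G\) satisfying the Steinberg relations. This class is closed under subrings, direct products, and ultraproducts. It is also closed under passing to the opposite ring, by means of the maps \(a \mapsto x_{ji}(-a)\).

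Non-zero coordinate rings are exactly the rings coordinatizing \(\mathsf A_2\)-graded groups in the sense of \cite{wiedemann}, because the other axioms hold automatically in the subgroup generated by all \(U_{ij}\). Indeed, by (\ref{action}) the element \(x_{12}(1)\, x_{21}(-1)\, x_{12}(1)\) interchanges \(U_{13}\) with \(U_{23}\) and \(U_{31}\) with \(U_{32}\). So it interchanges \(U_{12}\) with \(U_{21}\) and is a Weyl element. The group \(U = U_{12} U_{23} U_{13}\) centralizes \(x_{13}(1)\), so it meets \(U_{21}\) and \(U_{32}\) trivially. It also meets \(U_{31}\) trivially, since \([x_{31}(a), x_{12}(1)] = x_{32}(a)\). The commutator relations of such a group are idempotent, reduced, and (vacuously) firm.

We need the developability theorem for non-positively curved complexes of groups \cite[II.12.28, III.\(\mathcal C\).4.17]{bridson-haefliger} in the following form. Let \(Y\) be a simply connected two-dimensional simplicial complex made of unit equilateral triangles. Suppose that groups \(G_\sigma\) are attached to its simplices, with compatible inclusions \(G_\tau \leq G_\sigma\) whenever \(\sigma\) is a face of \(\tau\). For a vertex \(v\) let \(\Lk(v)\) be the graph with vertex set \(\bigsqcup_\sigma G_v / G_\sigma\) and edge set \(\bigsqcup_\tau G_v / G_\tau\), where \(\sigma\) and \(\tau\) run over the edges and the triangles containing \(v\). The edge \(gG_\tau\) joins the cosets \(gG_\sigma\) for the two sides \(\sigma\) of \(\tau\) at \(v\). If no \(\Lk(v)\) has a cycle of length less than \(6\), then every \(G_\sigma\) embeds in the colimit of all these groups.

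\begin{lemma} \label{plane}
Let \(B\) be a non-zero ring without zero divisors. Call a column \(p \in B^3\) a point if its last non-zero entry is \(1\), and a row \(q \in B^3\) a line if its first non-zero entry is \(1\). Say that \(p\) lies on \(q\) if \(\sum_j q_j p_j = 0\). Then two distinct points lie on at most one common line.
\end{lemma}
\begin{proof}
Every line except \((0, 0, 1)\) contains exactly one point with \(p_3 = 0\). So we may assume that one of the points is \((c, b, 1)\). The lines through it are \((0, 1, -b)\) and \((1, r, -c - rb)\) for \(r \in B\). The point \((1, 0, 0)\) lies only on the first line, and \((a, 1, 0)\) lies only on the line with \(r = -a\). Another point \((c', b', 1)\) lies only on the first line if \(b' = b\). If \(b' \neq b\), it lies only on the lines with \(r(b' - b) = c - c'\), and there is at most one such \(r\).
\end{proof}

\begin{theorem} \label{free}
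Let \(K\) be a field and \(A = \bigcup_n A_n\) be a \(K\)-algebra with a filtration by subspaces \(K = A_0 \leq A_1 \leq \ldots\) such that \(A_m A_n \leq A_{m + n}\). If the associated graded algebra has no zero divisors, then \(A\) is a coordinate ring. In particular, free non-associative algebras over fields and free non-associative rings are coordinate rings, and every ring is a factor-ring of a coordinate ring.
\end{theorem}
\begin{proof}
For real \(r\) put \(A_r = A_{\lfloor r \rfloor}\) if \(r \geq 0\) and \(A_r = 0\) otherwise. Let \(B = \bigoplus_n A_n / A_{n - 1}\). The lines \(y_i - y_j \in \mathbb Z\) cut the sector
\[Y = \{y \in \mathbb R^3 \mid y_1 \geq y_2 \geq y_3\} / \mathbb R (1, 1, 1)\]
into equilateral triangles. For \(y \in Y\) consider the subalgebra
\[M_y = \{g \in \mat(3, A) \mid g_{ij} \in A_{y_i - y_j} \text{ for all } i, j\}.\]
It is associative. Indeed, if entries \(f_{ij}\), \(g_{jk}\), \(h_{kl}\) of its elements are non-zero, then \(y_i \geq y_j \geq y_k \geq y_l\). There are only three indices, so one of the inequalities is an equality and the corresponding entry lies in \(K\).

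Let \(G_y\) be the group of units of \(M_y\). Both depend only on the simplex \(\sigma\) containing \(y\) in its interior, so we also write \(M_\sigma\) and \(G_\sigma\). If \(\sigma\) is a face of \(\tau\), then \(M_\tau \leq M_\sigma\) and \(G_\tau \leq G_\sigma\).

Fix a vertex \(v\). Taking the class of \(g_{ij}\) in \(A_{v_i - v_j} / A_{v_i - v_j - 1}\) gives an algebra homomorphism \(M_v \to \mat(3, B),\, g \mapsto \overline g\). Its image is associative and contains the matrix units \(e_{ii}\). The edges of \(Y\) at \(v\) are
\begin{itemize}
\item the edges \(\sigma_i\) in the directions \(\mathrm e_i\), where \(i\) is the least index with a given value of \(v_i\); here \(M_{\sigma_i} = \{g \in M_v \mid \overline g e_{ii} \in K e_{ii}\}\);
\item the edges \(\sigma'_k\) in the directions \(-\mathrm e_k\), where \(k\) is the greatest index with a given value of \(v_k\); here \(M_{\sigma'_k} = \{g \in M_v \mid e_{kk} \overline g \in K e_{kk}\}\).
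\end{itemize}
These conditions are preserved by inversion, so \(G_\sigma = G_v \cap M_\sigma\) for each of these edges. A triangle \(\tau\) at \(v\) has sides \(\sigma_i\) and \(\sigma'_k\) with \(i \neq k\), and \(G_\tau = G_{\sigma_i} \cap G_{\sigma'_k}\). Hence \(\Lk(v)\) is bipartite and has no multiple edges.

Every \(g \in G_v\) is block upper triangular, where the blocks are formed by the indices with equal coordinates of \(v\). Its diagonal blocks are invertible matrices over \(K\). So the last non-zero entry in the \(i\)-th column of \(\overline g\) lies in \(K^*\), and its position is in the block of \(i\). We assign to \(gG_{\sigma_i}\) the point over \(B\) proportional to this column. The point determines the block, hence the index \(i\). It also determines the coset, because \(\overline g e_{ii} \in K \overline h e_{ii}\) if and only if \(h^{-1} g \in G_{\sigma_i}\). In the same way the \(k\)-th row of \(\overline{g^{-1}}\) gives a well-defined injective map from the cosets \(gG_{\sigma'_k}\) to lines. The ends of an edge \(gG_\tau\) go to an incident pair, since \((\overline{g^{-1}}\, \overline g)_{ki} = 0\). By lemma \ref{plane} the graph \(\Lk(v)\) has no cycles of length \(4\).

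It follows that all \(G_y\) embed in their colimit \(G\). For \(i < j\) and \(a \in A\) the points \(y\) with \(1 + ae_{ij} \in G_y\) form a non-empty convex subcomplex of \(Y\). So this matrix has a well-defined image \(x_{ij}(a) \in G\). The maps \(x_{12}\), \(x_{23}\), \(x_{13}\) are injective homomorphisms and satisfy the Steinberg relations among themselves, as we see in \(G_{(2n, n, 0)}\) for large \(n\).

The group \(G_{(0, 0, 0)} = \glin(3, K)\) contains the permutation matrices. The transposition \((1\,2)\) lies in \(G_y\) along the whole ray \(y_1 = y_2\), and \((2\,3)\) does along the ray \(y_2 = y_3\). Calculating in \(G_{(n, n, 0)}\) and \(G_{(n, 0, 0)}\) for large \(n\), we get
\[\up{(1\,2)}{x_{13}(a)} = x_{23}(a), \qquad \up{(2\,3)}{x_{13}(a)} = x_{12}(a).\]
So the formula \(x_{\pi(1), \pi(3)}(a) = \up\pi{x_{13}(a)}\) for \(\pi \in \mathrm S_3\) defines all six maps \(x_{ij}\) and agrees with the three given ones. Moreover, \(\up\pi{x_{ij}(a)} = x_{\pi(i), \pi(j)}(a)\). Any two non-opposite roots are made positive by some \(\pi\), so all Steinberg relations hold.

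A free algebra filtered by the length of words satisfies the hypothesis, and a free ring is a subring of a free \(\mathbb Q\)-algebra.
\end{proof}

Let \(A\) be a free algebra on at least three generators. Then no other parametrization of the root subgroups of this group gives an alternative ring. Otherwise, by a Moufang identity, for all \(x \in R_{12}\) and \(y \in R_{21}\) the map \(c \mapsto x(y(xc))\) on \(R_{23}\) would be the multiplication by an element of \(R_{12}\). For \(y = 1\) this means that \(x(xc) = (xx)c\) in \(A\). In the same way (\ref{sym}) shows that the partial algebra does not come from a Lie algebra. Thus theorem \ref{lie} fails in infinite dimension.

\section{Restrictions on coordinate rings}

In the next two lemmas \(A\) is a coordinate ring, \(G\) is a corresponding group, and \(H = \langle U_{12}, U_{21} \rangle\). Taking commutators with \(x_{12}(1)\) shows that \(U_{13} \cap U_{23} = U_{31} \cap U_{32} = 1\), so the entries of columns and rows are well defined. Let \(L_a\) be the left multiplication by \(a\) and \(\mathcal L = \{L_a \mid a \in A\}\), an additive subgroup of \(\End(A)\). By (\ref{action}) the group \(H\) acts on columns through the subgroup \(\overline H \leq \glin(2, \End(A))\) generated by \(t_{12}(\mathcal L)\) and \(t_{21}(\mathcal L)\).

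\begin{lemma} \label{stab}
If \(g \in H\) commutes with \(x_{13}(c)\) and \(\up g{x_{32}(1)} = x_{31}(d)\, x_{32}(d')\), then \(c(dc) = 0\).
\end{lemma}
\begin{proof}
The group \(U_{12} U_{32}\) is abelian and normalized by \(U_{13}\) and \(U_{31}\). The element
\[f = \up g{x_{12}(c)} = [x_{13}(c), x_{31}(d)\, x_{32}(d')]\]
lies in \([x_{13}(c), x_{31}(d)]\, U_{12} U_{32}\), so it acts on this group as \([x_{13}(c), x_{31}(d)]\) does. Applying the four factors of the commutator in turn, we find
\[\up f{x_{32}(1)} = x_{12}(-c(dc))\, x_{32}(1 - dc).\]
On the other hand, \(f \in H\), so this element lies in \(U_{31} U_{32}\) and commutes with \(x_{31}(1)\). Hence \(c(dc) = 0\).
\end{proof}

The second part of the following lemma is a variant of the classical argument with Weyl elements.

\begin{lemma} \label{left-mult}
If \((1, \mu)\) is the first column of a matrix from \(\overline H\), then \(\mu \in \mathcal L\). If \(\mu \in \mathcal L\) is invertible in \(\End(A)\), then \(\mu^2 \in \mathcal L\).
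\end{lemma}
\begin{proof}
Multiplying the matrix by \(t_{21}(-L_{\mu(1)})\) from the left, we may assume that \(\mu(1) = 0\). Then its preimage \(g \in H\) commutes with \(x_{13}(1)\). By lemma \ref{stab} we have \(\up g{x_{32}(1)} \in U_{32}\), so \(\up g{x_{12}(1)} \in U_{12}\). Since \(U_{13} = [x_{12}(1), U_{13} U_{23}]\), it follows that \(\up g{U_{13}} \leq U_{13}\), i.e. \(\mu = 0\).

Now let \(\mu = L_v\) be invertible. Choose \(u\) with \(vu = 1\), and put \(\nu = L_u\) and \(h = x_{12}(u)\, x_{21}(-v)\). By (\ref{action}) we have \(\up h{x_{13}(u)} = x_{23}(-1)\) and \(\up h{x_{32}(1)} = x_{31}(v)\). Taking commutators gives \(h\, x_{12}(u) = x_{21}(-v)\, h\). In \(\overline H\) this reads
\[\begin{pmatrix} 1 - \nu\mu & 2\nu - \nu\mu\nu \\ -\mu & 1 - \mu\nu \end{pmatrix} = \begin{pmatrix} 1 - \nu\mu & \nu \\ \mu\nu\mu - 2\mu & 1 - \mu\nu \end{pmatrix}.\]
So \(\mu\nu\mu = \mu\), that is \(\nu = \mu^{-1}\), and the matrix is \(\smat 0\nu{-\mu}0\). It conjugates \(t_{12}(-1)\) to \(t_{21}(\mu^2)\), and the first claim applies.
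\end{proof}

\begin{lemma} \label{fitting}
Let \(p\) be a prime, \(\Lambda\) be a commutative associative ring of \(p\)-power order, and \(\lambda \in \Lambda\). Let \(\varepsilon\) be the idempotent among the positive powers of \(\lambda\). Then \(\Gamma = \langle t_{12}(1), t_{21}(1), t_{12}(\lambda) \rangle\) contains \(t_{21}(\varepsilon)\, t_{12}(\varepsilon)\).
\end{lemma}
\begin{proof}
We have \(\Lambda = \Lambda_0 \times \Lambda_1\), where \(\lambda\) is nilpotent in \(\Lambda_0 = (1 - \varepsilon)\Lambda\) and invertible in \(\Lambda_1 = \varepsilon\Lambda\). Let \(N\) be the normal closure of \(t_{12}(\lambda)\) in \(\Gamma\), and let \(\Gamma_i\), \(N_i\) be the images of \(\Gamma\), \(N\) in \(\slin(2, \Lambda_i)\). The group \(N_0\) is trivial modulo a nilpotent ideal, so it is a \(p\)-group.

Let \(P\) be a Sylow \(p\)-subgroup of \(N_1\) containing \(t_{12}(\lambda)\). Over each residue field of \(\Lambda_1\) the group \(P\) fixes a non-zero vector. As \(\lambda \neq 0\) there, its fixed space is spanned by \((1, 0)\). So the normalizer of \(P\) in \(\Gamma_1\) is upper triangular modulo the radical of \(\Lambda_1\), and therefore has a normal Sylow \(p\)-subgroup. By the Frattini argument this normalizer maps onto \(\Gamma_1 / N_1\). The latter group is generated by \(p\)-elements, so it is a \(p\)-group.

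Let \(C_i = \Gamma \cap \slin(2, \Lambda_i)\) and \(Q = \Gamma / (C_0 \times C_1)\). The map \(\Gamma \to Q\) factors through both \(\Gamma_0\) and \(\Gamma_1\). Hence \(Q\) has a normal subgroup that is an image of \(N_0\), with factor-group an image of \(\Gamma_1 / N_1\). So \(Q\) is a \(p\)-group. The matrices \(t_{12}(1)\) and \(t_{21}(-1)\) are conjugate in the group they generate, and a finite \(p\)-group generated by two conjugate elements is cyclic. Thus they have the same image in \(Q\), i.e. \(t_{21}(1)\, t_{12}(1) \in C_0 \times C_1\). The required matrix is the component of this element in \(C_1\).
\end{proof}

\begin{theorem} \label{finite}
Let \(A\) be a finite ring or a finite-dimensional algebra over a field. Then \(A\) is a coordinate ring if and only if it is alternative.
\end{theorem}
\begin{proof}
Every alternative ring is a coordinate ring by Faulkner's construction, see \cite[\S 3]{faulkner-stable} or the appendix of \cite{faulkner-barb}. Conversely, let \(A\) be a coordinate ring, \(a \in A\), and \(\lambda = L_a\). It suffices to prove that \(\lambda^2 \in \mathcal L\). Then evaluation at \(1\) gives \(a(ab) = (aa)b\), and the right alternative law follows by passing to the opposite ring.

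If \(A\) is finite-dimensional over an infinite field, then \(\lambda + \kappa \in \mathcal L\) is invertible for some scalar \(\kappa\). By lemma \ref{left-mult} we get \((\lambda + \kappa)^2 \in \mathcal L\), so \(\lambda^2 \in \mathcal L\).

In the remaining cases \(A\) is finite. It is the product of its primary components, and they are coordinate rings by restriction of \(x_{ij}\). So we may assume that \(A\) has prime power order. Apply lemma \ref{fitting} to \(\Lambda = \mathbb Z[\lambda] \leq \End(A)\). The matrix \(t_{21}(\varepsilon)\, t_{12}(\varepsilon) \in \overline H\) has first column \((1, \varepsilon)\), so \(\varepsilon \in \mathcal L\). Hence \(w = t_{12}(\varepsilon)\, t_{21}(-\varepsilon)\, t_{12}(\varepsilon) \in \overline H\). The first column of \(\up w{t_{12}(\lambda)}\) is \((1, -\varepsilon\lambda)\), so \(\varepsilon\lambda \in \mathcal L\). Now \(\varepsilon\lambda + 1 - \varepsilon\) and \(1 + (1 - \varepsilon)\lambda\) are invertible elements of \(\mathcal L\). By lemma \ref{left-mult} the sum of their squares
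\[\lambda^2 + 2(1 - \varepsilon)\lambda + 2 - \varepsilon\]
lies in \(\mathcal L\), and so does \(\lambda^2\).
\end{proof}

\begin{theorem} \label{axioms}
Coordinate rings form a quasivariety. It is not closed under factor-rings, and it cannot be defined by finitely many first-order axioms.
\end{theorem}
\begin{proof}
The class contains the zero ring and is closed under subrings, direct products, and ultraproducts. By Mal'tsev's theorem \cite[V.2.25]{burris} it is defined by quasi-identities. By theorems \ref{free} and \ref{finite} it is not closed under factor-rings.

Let \(K = \mathbb F_2\). For a \(K[T]\)-module \(V\) let \(F(V)\) be the universal \(K\)-algebra generated by an element \(a\) and the vector space \(V\) with the relations \(av = Tv\). Explicitly, fix a basis of \(V\) over \(K\). Then \(F(V)\) has a basis consisting of \(1\) and the non-associative words in \(a\) and the basis vectors \(v\) without subwords \(av\). Words are multiplied by concatenation, except that \(a \cdot v = Tv\). If the module \(V\) is free, then \(F(V)\) is a free algebra by the universal property. Let \(V_n\) be a simple \(K[T]\)-module of dimension \(n\).

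Suppose that \(F(V_n)\) is a coordinate ring, and let \(h = x_{12}(1)\, x_{21}(a)\). This element permutes the finite set of columns with entries in \(V_n\). So for a basis vector \(c \in V_n\) some power \(h^N\) with \(N \geq 2\) commutes with \(x_{13}(c)\). On rows \(h\) acts by
\[(b, b') \mapsto (b - b'a,\, b' - b + b'a).\]
By induction both entries of the image of the row \((0, 1)\) under \(h^N\) have the form \(a^N + \sum_{k < N} \kappa_k a^k\), where \(a^{k + 1} = a^k a\). Let \(d\) be the first entry. Then \(c(dc)\) is the sum of the basis word \(c(a^N c)\) and shorter words, contrary to lemma \ref{stab}. Hence \(F(V_n)\) is not a coordinate ring.

Next, let \((b_1, c_1), \ldots, (b_m, c_m)\) be pairs of elements of \(F(V_n)\), where \(m < n\). We claim that there is an injective linear map from \(F(V_n)\) to a free algebra preserving \(1\) and the products \(b_i c_i\). Let \(W < V_n\) be the proper subspace spanned by the \(V_n\)-components of the elements \(c_i\), and let \(V_n = W \oplus W'\). On the space \(V' = W \oplus W'[T] \geq V_n\) let \(T\) act on \(W\) as in \(V_n\), and on the polynomials \(W'[T]\) in the usual way. If an element has a non-zero component in \(W'[T]\), then \(T\) raises the degree of this component. So every finite-dimensional submodule of \(V'\) lies in \(W\). It is then a proper submodule of \(V_n\), i.e. zero. Thus \(V'\) is finitely generated and torsion-free, hence free. Extending the basis of \(V_n\) to \(V'\) gives an inclusion of vector spaces \(F(V_n) \leq F(V')\). The calculation of \(b_i c_i\) applies \(T\) only to the \(V_n\)-component of \(c_i\), so the inclusion preserves these products. This proves the claim.

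If the class were finitely axiomatizable, then by compactness it would be defined by finitely many quasi-identities. Let \(n\) exceed the number of multiplication signs in each of them. One of them fails in \(F(V_n)\) for some values of the variables. Applying the claim to the products occurring in this evaluation, we see that it also fails in a free algebra. This contradicts theorem \ref{free}.
\end{proof}

\end{document}
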